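\documentclass{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remarks}{Remarks}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ob}{ob}
\def\F{{\mathbb F}}
\def\G{{\mathbb G}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cN{{\mathcal N}}
\def\der{{\rm der}}
\def\ab{{\rm ab}}

\begin{document}
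\title[Finiteness of cohomology of algebraic groups]{On the finiteness of the cohomology of algebraic groups over local function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all smooth algebraic groups over a local field of characteristic $p$ whose first Galois cohomology set is finite. They are not assumed to be unipotent, connected or affine. We then extend the criterion to group schemes which are not smooth.
\end{abstract}
\maketitle

\section*{Introduction}
Throughout, $k=\F_q((t))$ is a local field of characteristic $p$, with separable closure $k_s$, algebraic closure $\bar k$ and Galois group $\Gamma=\Gal(k_s/k)$. Over a local field of characteristic $0$, every linear algebraic group has only finitely many torsors, by a theorem of Borel and Serre \cite[III, \S4]{Se}. Over $k$ this stays true for connected reductive groups, but it fails for $\Z/p\Z$ and for some connected unipotent groups. The following finiteness theorems are known.

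\begin{thm}\mbox{ }
\begin{enumerate}
\item[(a)] \textup{(T\^an \cite[Theorem 10]{Ta})} A smooth unipotent $k$-group $G$ has finite $\HH^1(k,G)$ exactly when it is connected and all terms of the cckp-kernel series of its maximal wound quotient are of Rosenlicht type.
\item[(b)] \textup{(Conrad \cite[Proposition 4.1.7]{Co})} If $G$ is a pseudo-reductive $k$-group generated by its $k$-tori, then $\HH^1(k,G)$ is finite.
\end{enumerate}
\end{thm}

Rosengarten has also identified $\HH^1(k,G)$ with a Pontryagin dual when $G$ is affine and commutative \cite{Ro1} or pseudo-reductive \cite{Ro5}. His work \cite{Ro2,Ro3,Ro4} shows that the condition in (a) amounts to unirationality. Lourdeaux and Zidani \cite{LZ} use unirationality in a similar way, to extend Serre's Conjecture I to imperfect fields. These results leave the general problem.

\begin{question}
For which algebraic $k$-groups $G$ is $\HH^1(k,G)$ finite?
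\end{question}

We answer it for all smooth groups. Theorem~\ref{theorem:main} says that
\begin{quote}
\emph{$\HH^1(k,G)$ is finite if and only if $G^0$ is unirational and no pure inner form of $G$ has a non-trivial $k$-subgroup of $p$-power order in its group of components.}
\end{quote}
It also turns the second condition into a finite list of conditions in $\Br(k)$. One might expect this condition to mean that $p\nmid\#\pi_0(G)$. That is false over every $k$: some finite \'etale groups of order divisible by $p$ have finite cohomology (Proposition~\ref{prop:example}). The expected condition characterizes instead the groups with finite cohomology over all finite extensions of $k$ (Corollary~\ref{cor:stable}).

Section 1 contains the main tool, a criterion for lifting cocycles through a possibly disconnected kernel. The main theorem is proved in Section 2. Section 3 removes the smoothness hypothesis. For an arbitrary group scheme, finiteness is equivalent to countability together with the above conditions on maximal smooth subgroups (Theorem~\ref{theorem:schemes}). We make countability explicit when $G^0$ is nilpotent (Theorem~\ref{theorem:nilpotent}), which settles in particular all unipotent group schemes. For the remaining non-smooth groups we do not have a structural description of countability. The examples in Section 4 show that it would contain a classification of representations with finitely many orbits.

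An \emph{algebraic group} is a group scheme of finite type over a field. It is \emph{linear} if it is smooth and affine. Cohomology is fppf cohomology, which is Galois cohomology for smooth groups. Cochains and sections are continuous, and finite sets are countable. A \emph{pure inner form} of $G$ is a group $G'=\Aut_G(E)$, where $E$ is a $G$-torsor. Twisting gives a bijection $\HH^1(k,G')\simeq\HH^1(k,G)$. For smooth $G$, these forms are the twists ${}_aG$ by cocycles $a$ with values in $G(k_s)$. If $G_1\subset G$ is a subgroup, the fibre of $\HH^1(k,G_1)\to\HH^1(k,G)$ over $E$ is a quotient of $(E/G_1)(k)$. In particular the fibres are finite when $G_1$ is open.

\section{Characters and lifting of cocycles}
We shall use the following part of local duality \cite[Theorem 1.2.1]{Ro1}.
\begin{enumerate}
\item[(D)] If $C$ is a commutative linear $k$-group, the natural map $\HH^2(k,C)\to\Hom(\Hom_k(C,\G_m),\Br(k))$ is injective. In particular $\HH^2(k,C)[m]$ is finite for all $m\geq1$.
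\end{enumerate}
For a linear $k_s$-group $H$ put $X(H)=\Hom_{k_s}(H,\G_m)$. This group is finitely generated, and it is free if $\pi_0(H)$ is a $p$-group. In this section $G$ is a linear $k$-group. We give $\cE=G(k_s)\rtimes\Gamma$ the product topology, with $G(k_s)$ discrete.

\begin{definition}
A \emph{gerbe in $G$} is an open subgroup $\cD\subset\cE$ which maps onto $\Gamma$ and satisfies $\cD\cap G(k_s)=H(k_s)$ for a smooth subgroup $H\subset G_{k_s}$, called its \emph{kernel}. It is \emph{neutral} if $\cD\to\Gamma$ has a splitting, that is, a section which is a homomorphism.
\end{definition}

The group $\cD$ acts on $H$ by semilinear automorphisms, and hence on $X(H)$. As $\cD$ is open, there is a set-theoretic section $s:\Gamma\to\cD$. Put
\[u_s(\gamma,\delta)=s(\gamma)s(\delta)s(\gamma\delta)^{-1}\in H(k_s).\]
For $\chi\in X(H)^{\cD}$, the function $\chi\circ u_s$ is a $2$-cocycle whose class does not depend on $s$. This defines a homomorphism
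\[\ob_{\cD}:X(H)^{\cD}\to\Br(k).\]
We call $\cD$ \emph{unobstructed} if $\ob_\cD=0$. Neutral gerbes are unobstructed.

Let $\bar H$ be a commutative quotient of $H$ by a $\cD$-stable subgroup scheme. Then $\cD$ acts on $\bar H$ through $\Gamma$, so $\bar H$ descends to a $k$-group, again denoted by $\bar H$. Its $k$-characters pull back to elements of $X(H)^\cD$. Thus (D) gives:
\begin{equation}\label{eq:coboundary}
\text{if $\cD$ is unobstructed, the image of $u_s$ in $\bar H(k_s)$ is a coboundary.}
\end{equation}

\begin{lemma}\label{lemma:Weyl}
Let $\Gamma$ act continuously on a reduced root system $\Phi$, preserving a basis. Let $W$ be the Weyl group and $V=\Q\Phi$. Then $W\rtimes\Gamma\to\Gamma$ has a splitting $\rho$ with $V^{\rho(\Gamma)}=0$.
\end{lemma}
\begin{proof}
By Shapiro's lemma we may assume that $\Phi$ is irreducible, after replacing $k$ by a finite separable extension. If $\Gamma$ acts trivially, use the unramified homomorphism $\Gamma\to W$ which sends Frobenius to a Coxeter element. If the action is non-trivial and $-1\notin W$, then $\Aut(\Phi)=W\times\{\pm1\}$, and we can choose $\rho$ so that $\Gamma$ acts by a non-trivial quadratic character. In the remaining case $-1\in W$ and $\Gamma$ acts through a subgroup of $S_3$. Since $k$ has more than one separable quadratic extension, some character $\varepsilon:\Gamma\to\{\pm1\}\subset W$ is non-trivial on the kernel of the action. Take $\rho(\gamma)=(\varepsilon(\gamma),\gamma)$.
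\end{proof}

Let $H_1\subset H$ be a smooth $\cD$-stable subgroup such that $B=H/H_1$ is commutative. If $\rho$ is a splitting of $\cD/H_1(k_s)\to\Gamma$, the inverse image $\cD_\rho\subset\cD$ of $\rho(\Gamma)$ is a gerbe with kernel $H_1$. The other splittings are the maps $a\rho$, for cocycles $a\in Z^1(k,B)$.

\begin{lemma}\label{lemma:key}
In this situation, assume that $\cD$ is unobstructed, that $\pi_0(H_1)$ is a $p$-group, that $B$ is killed by $p$, and that $\HH^1(k,B)$ is infinite. Assume also that either $H$ and $H_1$ are connected, or $B(k_s)$ is a finite simple $\Gamma$-module. Then there are infinitely many splittings $\rho$, pairwise non-conjugate under $B(k_s)$, such that $\cD_\rho$ is unobstructed.
\end{lemma}
\begin{proof}
Put $X_0=X(H_1)^{\cD}$, and let $S$ be the split torus with character group $X_0$. The natural map $H_1\to S$ is surjective, and its kernel is $\cD$-stable, hence normal in $H$. The quotient $\bar H$ of $H$ by this kernel is a central extension of $B$ by $S$. Its commutator pairing $B(k_s)\times B(k_s)\to S(k_s)$ is trivial, because $S(k_s)$ has no $p$-torsion. So we have an exact sequence of commutative linear $k$-groups
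\[1\to S\to\bar H\to B\to1.\]

By \eqref{eq:coboundary}, the image of $u_s$ equals $\partial c$ for a cochain $c:\Gamma\to\bar H(k_s)$. As $H_1$ is smooth, there is a cochain $h:\Gamma\to H(k_s)$ with the same image in $B(k_s)$ as $c$. Let $\bar h$ be its image in $\bar H(k_s)$, and put $s'=h^{-1}s$. The image of $u_{s'}$ in $\bar H(k_s)$ is $\partial(c\bar h^{-1})$, and $c\bar h^{-1}$ takes values in $S(k_s)$. Therefore $s'$ induces a splitting $\rho$ of $\cD/H_1(k_s)$, and $\ob_{\cD_\rho}$ vanishes on $X_0$.

We may replace $c$ by $cz^{-1}$ for any $z\in Z^1(k,\bar H)$. This replaces $\rho$ by $a\rho$, where $a$ is the image of $z$ in $Z^1(k,B)$. The classes of these cocycles $a$ form the kernel $\Lambda$ of $\HH^1(k,B)\to\HH^2(k,S)[p]$, which is infinite. It is thus enough to show that
\[X(H_1)^{\cD_{a\rho}}=X_0\]
whenever $[a]$ lies outside a finite subset of $\Lambda$.

In the connected case $H(k_s)$ acts trivially on $X(H_1)$, and the equality always holds. In the other case, choose a finite Galois extension $K/k$ such that $\Gamma_K=\Gal(k_s/K)$ acts trivially on $B(k_s)$ and $\rho(\Gamma_K)$ acts trivially on $X(H_1)$. Exclude the finitely many classes which become trivial over $K$. Then $a(\Gamma_K)$ is a non-zero $\Gamma$-submodule of $B(k_s)$, so it equals $B(k_s)$. A character fixed by all $a(\gamma)\rho(\gamma)$ is therefore fixed by $B(k_s)$, hence by all of $\cD$.
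\end{proof}

For connected kernels, the next result is a variant of the neutrality criteria of Douai and Borovoi \cite{Bv}, which \DJ onlagi\'c \cite{Do} extended to separable bands in characteristic $p$. The use of elliptic tori comes from that theory. The point here is to allow a $p$-group of components.

\begin{proposition}\label{prop:neutral}
Let $\cD$ be an unobstructed gerbe with kernel $H$. If $\pi_0(H)$ is a $p$-group, then $\cD$ is neutral.
\end{proposition}
\begin{proof}
Suppose that $\pi_0(H)\neq1$. Its largest elementary abelian quotient is a non-zero $\Gamma$-module; let $B$ be a simple quotient of it. The group $\HH^1(k,B)$ is infinite by T\^an's theorem. By Lemma~\ref{lemma:key}, $\cD$ contains an unobstructed gerbe with kernel $\ker(H\to B)$. By induction on $\#\pi_0(H)$ we may therefore assume that $H$ is connected.

Let $T$ be a maximal $k_s$-torus of $H$ and $C=Z_H(T)$, a smooth connected nilpotent group. Maximal $k_s$-tori are conjugate under $H(k_s)$ \cite[Proposition A.2.10]{CGP}, so the normalizer $\cN$ of $T$ in $\cD$ is an open subgroup mapping onto $\Gamma$. It acts on the root system $\Phi\subset X(T)$ of the maximal reductive quotient of $H_{\bar k}$, whose Weyl group is $W=N_H(T)(k_s)/C(k_s)$. The stabilizer of a basis of $\Phi$ identifies $\cN/C(k_s)$ with $W\rtimes\Gamma$. Take $\rho$ as in Lemma~\ref{lemma:Weyl}, and let $\cC\subset\cN$ be the inverse image of $\rho(\Gamma)$. It is a gerbe with kernel $C$.

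We claim that $\cC$ is unobstructed. Let $\chi\in X(C)^{\cC}$. The decomposition $X(T)_\Q=\Q\Phi\oplus X(T)_\Q^W$ is stable under $\cN$, so $\chi|_T$ lies in the second summand. Hence, for some $n\geq1$, $\chi^n$ agrees on $T$ with a character of $H_{\bar k}$. They then agree on $C_{\bar k}$, as $C/T$ is unipotent. So $\chi^n$ is trivial on $C\cap H^{\der}$. This intersection is the centralizer of $T$ in the derived group $H^\der$, hence is smooth and connected, and therefore $\chi$ itself is trivial on it. Since $C\to H/H^\der$ is surjective, $\chi$ extends uniquely to a character $\tilde\chi$ of $H$. By uniqueness, $\tilde\chi$ is fixed by $\cC\cdot H(k_s)=\cD$. Computing with a section with values in $\cC$, we get $\ob_\cC(\chi)=\ob_\cD(\tilde\chi)=0$, as claimed.

By \eqref{eq:coboundary}, $\cC/C^\der(k_s)\to\Gamma$ has a splitting. The group $C^\der$ is unipotent, so $C^\der(k_s)$ is a solvable group of $p$-power exponent. As $\operatorname{cd}_p\Gamma\leq1$ \cite[II, \S2.2]{Se}, the splitting lifts through each step of the derived series of $C^\der(k_s)$. Hence $\cC$ is neutral, and so is $\cD$.
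\end{proof}

\section{Main theorem}
A unirational algebraic group is linear and connected, and its quotients and its derived group are unirational. We need the following results of Rosengarten, which apply because $[k:k^p]=p$.
\begin{enumerate}
\item[(U1)] A $k$-group which is unirational over $k_s$ is unirational over $k$ \cite[Theorem 1.6]{Ro3}.
\item[(U2)] The centralizer of a maximal $k$-torus in a unirational group is unirational \cite[Proposition 7.12]{Ro3}.
\item[(U3)] An extension of unirational groups is unirational. A connected linear group $G$ is unirational if and only if $B(G):=G^\ab/pG^\ab$ is unirational \cite[Theorem 2.4 and \S4]{Ro4}.
\end{enumerate}
A non-trivial commutative wound group killed by $p$ is the kernel of a separable $p$-polynomial whose principal part $\sum c_iT_i^{p^{m_i}}$ has no non-trivial zero over $k$. It is of \emph{Rosenlicht type} if $\sum p^{-m_i}=1$. By \cite[Corollary 6]{Ta} this is equivalent to the finiteness of its $\HH^1$. By \cite[Propositions 3.5, 6.4, 6.9]{Ro2} and \cite[Proposition 2.2]{Ro4} it is equivalent to unirationality. Dividing by the split part affects neither property. Hence:
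\begin{enumerate}
\item[(U4)] A connected commutative linear $k$-group $B$ killed by $p$ has finite $\HH^1(k,B)$ if and only if it is unirational.
\end{enumerate}

\begin{proposition}\label{prop:finite}
If $G$ is unirational, then $\HH^1(k,G)$ is finite.
\end{proposition}
\begin{proof}
Let $T$ be a maximal $k$-torus of $G$; the group $\HH^1(k,T)$ is finite. If $G$ is commutative, filter the unipotent group $G/T$ by the subgroups $p^i(G/T)$. The successive quotients are quotients of $G$ killed by $p$, and (U4) gives the result.

For general $G$ it follows that $\HH^1(k,G^\ab)$ is finite. The fibre of $\HH^1(k,G)\to\HH^1(k,G^\ab)$ through $[a]$ is a quotient of $\HH^1(k,({}_aG)^\der)$, and ${}_aG$ is unirational by (U1). This proves the solvable case, by induction on the dimension. It also proves the pseudo-reductive case: there $({}_aG)^\der$ is pseudo-reductive and generated by $k$-tori \cite[Propositions 1.2.6, A.2.11]{CGP}, so Conrad's theorem applies.

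Finally, let $U$ be the $k$-unipotent radical of $G$. We know that $\HH^1(k,G/U)$ is finite. By twisting and (U1), it suffices to show that $\HH^1(k,U)$ has finite image in $\HH^1(k,G)$. Consider the connected solvable group $M=UT$. Every twist of $M$ has a maximal $k$-torus, which is conjugate to $T$ under $M(k_s)$. So every class in $\HH^1(k,M)$ is represented by a cocycle with values in $N_M(T)(k_s)=Z_M(T)(k_s)$. The image in question is therefore contained in that of $\HH^1(k,Z_G(T))$. This set is finite by (U2) and the solvable case.
\end{proof}

\begin{proposition}\label{prop:infinite}
Let $G$ be a smooth algebraic $k$-group. Then $\HH^1(k,G)$ is infinite in each of the following cases:
\begin{enumerate}
\item[(a)] $G$ is not affine;
\item[(b)] $G$ is affine and $G^0$ is not unirational;
\item[(c)] $G$ is affine and $\pi_0(G)$ has a non-trivial $k$-subgroup of $p$-power order.
\end{enumerate}
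\end{proposition}
\begin{proof}
We are free to replace $G$ by an open subgroup.

(a) Assume that $G$ is connected. By \cite[Theorems 1, 2 and \S5.5]{Br}, $G$ has a homomorphism with affine kernel onto an abelian variety $A'$, and its largest anti-affine subgroup $J$ is an extension of an abelian variety $A\neq0$ by a torus $T$. The induced map $A\to A'$ has finite kernel, so its composite with a suitable map $A'\to A$ is multiplication by some $n\geq1$. We obtain a homomorphism $G\to A$ which restricts to $n$ times the projection on $J$. Hence the image of $\HH^1(k,G)$ in $M=\HH^1(k,A)$ contains $nM_0$, where $M_0$ is the kernel of $M[np]\to\HH^2(k,T)[np]$. As $M_0$ has finite index in $M[np]$, it suffices to show that $M[np]/M[n]$ is infinite.

The group $M$ is the Pontryagin dual of $A^t(k)$, where $A^t$ is the dual abelian variety \cite[III, Theorem 7.8]{Mi}. So $M[np]/M[n]$ is dual to $nA^t(k)/npA^t(k)$, a quotient of $A^t(k)/pA^t(k)$ by a finite group. Multiplication by $p$ has zero differential, so $pA^t(k)$ has Haar measure zero, and hence infinite index.

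(b), (c) In case (b), assume that $G$ is connected and put $B=B(G)$. Then $\HH^1(k,B)$ is infinite by (U3) and (U4). In case (c), let $B$ be a minimal non-trivial $k$-subgroup of $p$-power order, and replace $G$ by its inverse image. Then $B(k_s)$ is a simple $\F_p[\Gamma]$-module, and $\HH^1(k,B)$ is infinite by T\^an's theorem. In both cases the kernel of $G\to B$ is smooth and connected. Apply Lemma~\ref{lemma:key} to the neutral gerbe $\cE$. The resulting gerbes $\cE_\rho$ are neutral by Proposition~\ref{prop:neutral}. This says that infinitely many classes of $\HH^1(k,B)$ lift to $\HH^1(k,G)$.
\end{proof}

Let $G$ be linear, $F=\pi_0(G)$ and $\Pi=F(k_s)\rtimes\Gamma$. Fix a finite Galois extension $L/k$ over which $F$ is constant, and let $P$ be the wild inertia subgroup of $\Gal(k_s/L)$. It is a normal pro-$p$ subgroup of $\Pi$.

\begin{definition}
We denote by $\Sigma(G)$ the set of inverse images in $\cE$ of those open subgroups $D\subset\Pi$ which contain $P$, map onto $\Gamma$, and meet $F(k_s)$ in a non-trivial $p$-group.
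\end{definition}

The elements of $\Sigma(G)$ are gerbes in $G$. The tame Galois group of $L$ has two topological generators, so $\Gamma/P$ and $\Pi/P$ are topologically finitely generated. Since $[\Pi:D]\leq\#F$, \emph{the set $\Sigma(G)$ is finite}.

\begin{theorem}\label{theorem:main}
Let $G$ be a smooth algebraic group over a local field $k$ of characteristic $p>0$. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $\HH^1(k,G)$ is finite.
\item[(ii)] $G^0$ is unirational, and for every pure inner form $G'$ of $G$, the group $\pi_0(G')$ has no non-trivial $k$-subgroup of $p$-power order.
\item[(iii)] $G^0$ is unirational, and $\ob_\cD\neq0$ for each of the finitely many $\cD\in\Sigma(G)$.
\item[(iv)] $G^0$ is unirational, and for every $G$-torsor $E$, the $F$-torsor $E/G^0$ is split by a tamely ramified extension of $L$.
\end{enumerate}
\end{theorem}
\begin{proof}
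(i)$\Rightarrow$(ii). Apply Proposition~\ref{prop:infinite} to $G$ and to its pure inner forms.

(ii)$\Rightarrow$(iii). Suppose that $\cD\in\Sigma(G)$ is unobstructed, and let $Q=D\cap F(k_s)$ be the group of components of its kernel. By Proposition~\ref{prop:neutral} there is a cocycle $a\in Z^1(k,G)$ with $(a(\gamma),\gamma)\in\cD$ for all $\gamma$. As $Q$ is normal in $D$, it is stable under the action of $\Gamma$ twisted by $a$. So it defines a $k$-subgroup of $\pi_0({}_aG)$, contrary to (ii).

(iii)$\Rightarrow$(iv). Let $a\in Z^1(k,G)$, with image $\bar a\in Z^1(k,F)$. The restriction of $\bar a$ to $P$ is a homomorphism, and we must show that it is trivial. Put $D=\{(\bar a(\gamma),\gamma)\mid\gamma\in\Gamma\}\cdot P$. This is an open subgroup of $\Pi$, and $D\cap F(k_s)$ is the $p$-group $\bar a(P)$. If $\bar a(P)\neq1$, then $D$ defines an element of $\Sigma(G)$. It is split by $a$, hence unobstructed, contrary to (iii).

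(iv)$\Rightarrow$(i). The image of $\HH^1(k,G)$ in $\HH^1(k,F)$ lies in $\HH^1(\Gamma/P,F(k_s))$, which is finite since $\Gamma/P$ is topologically finitely generated. The fibre through $[a]$ is a quotient of $\HH^1(k,{}_aG^0)$, which is finite by (U1) and Proposition~\ref{prop:finite}.
\end{proof}

\begin{remarks}
(1) By (U3), the condition on $G^0$ can be read from a single $p$-polynomial. It says that $G^0$ is affine and that the maximal wound quotient of $B(G^0)$ is trivial or of Rosenlicht type.

(2) If $F$ is constant or nilpotent, it has a Sylow $p$-subgroup defined over $k$, and the second condition in (ii) becomes $p\nmid\#F$. For unipotent $G$ this is the connectedness condition in T\^an's theorem.
\end{remarks}

\begin{corollary}\label{cor:stable}
For a smooth algebraic $k$-group $G$, the following are equivalent.
\begin{enumerate}
\item[(a)] $G^0$ is unirational and $p\nmid\#\pi_0(G)$.
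\item[(b)] $\HH^1(K,G)$ is finite for every finite extension $K/k$.
\item[(c)] $\HH^1(K,G)$ is finite for every finite unramified extension $K/k$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem~\ref{theorem:main}, we need only show that (c) fails when $G$ is linear and $F(k_s)$ has a Sylow $p$-subgroup $Q\neq1$. The normalizer $N$ of $Q$ in $\Pi$ is open, and it maps onto $\Gamma$ by the Frattini argument. The inertia group $I\subset\Gamma$ has cohomological dimension $1$, so it is projective, and $N\to\Gamma$ has a splitting over $I$. By compactness this extends to a splitting $\rho$ over $\Gamma_K$, for some finite unramified $K/k$.

The group $Q\cdot\rho(\Gamma_K)$ defines a gerbe in $G_K$, with kernel $H$ say. Enlarge $K$ so that $\Gamma_K$ and $I$ have the same image in $\Aut X(H)$. Further unramified extensions do not change the group of invariant characters, and one of them kills the finitely generated image of $\ob$. Over that field the gerbe is neutral by Proposition~\ref{prop:neutral}, so condition (ii) of the theorem fails.
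\end{proof}

We also obtain the exact form, in characteristic $p$, of the finiteness of rational orbits under a reductive group with smooth stabilizers.

\begin{corollary}
Let $G$ be a connected reductive $k$-group, $H$ a smooth $k$-subgroup and $Y=G/H$. Then $G(k)$ has finitely many orbits on $Y(k)$ if and only if $H^0$ is unirational and, for all $y\in Y(k)$, the group $\pi_0(G_y)$ has no non-trivial $k$-subgroup of $p$-power order.
\end{corollary}
\begin{proof}
By \cite[\S3]{CT} there is a central extension $\tilde G$ of $G$ by a torus $S$ such that $\tilde G^\der$ is simply connected and $\tilde G^\ab$ is a quasi-trivial torus. Then $\HH^1(k,\tilde G)=1$ by \cite{BT}. The image of $\tilde G(k)$ has finite index in $G(k)$, as $\HH^1(k,S)$ is finite. Let $\tilde H$ be the inverse image of $H$. The orbits of $\tilde G(k)$ on $Y(k)$ are classified by $\HH^1(k,\tilde H)$, and the pure inner forms of $\tilde H$ are the stabilizers $\tilde G_y$. These are extensions of the $G_y$ by $S$. Now use (U3) and Theorem~\ref{theorem:main}.
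\end{proof}

\section{Group schemes which are not smooth}
Every algebraic $k$-group $G$ has a largest smooth $k$-subgroup $G^\natural$. Its formation commutes with separable extensions, and $G^\natural(k_s)=G(k_s)$ \cite[Lemma C.4.1]{CGP}. Say that two $G$-torsors over $k$ are in the same \emph{$k_s$-class} if they become isomorphic over $k_s$. By Galois descent,
\begin{equation}\label{eq:class}
\text{the $k_s$-class of $E$ is in bijection with $\HH^1(k,\Aut_G(E)^\natural)$.}
\end{equation}

\begin{lemma}\label{lemma:countable}
Let $G$ be affine. Then $\HH^1(k,G)$ is countable if and only if it consists of finitely many $k_s$-classes.
\end{lemma}
\begin{proof}
Embed $G$ in $\GL_n$ and put $Y=\GL_n/G$, so that $\HH^1(k,G)=\GL_n(k)\backslash Y(k)$. If $G$ is smooth, the orbits are open, hence countable in number. With \eqref{eq:class}, this proves the ``if'' part.

For the converse, it suffices to show that the $k$-points of each affine open subset $Y_0\subset Y$ meet finitely many orbits of $\GL_n(k_s)$. Embed $Y_0$ in $\mathbb A^m$. Writing $x=\sum_{0\leq j<p^N}t^jx_j^{p^N}$ in each coordinate gives a bijection $\lambda_N:k_s^m\to k_s^{mp^N}$, which restricts to a bijection on $k$-points. The field $k_s$, with its $p$-basis $\{t\}$, eliminates quantifiers in the language of rings enriched by $t$ and the components of $\lambda_1$ \cite[Proposition 27]{De}. Thus every relation on $k_s^m$ which is definable with parameters in $k$ becomes $k$-constructible after applying some $\lambda_N$. Apply this to the relation of lying in the same $\GL_n(k_s)$-orbit on $Y_0(k_s)$. The classes in $Y_0(k)$, together with the complement of $Y_0(k)$, then give a countable partition of $k^{mp^N}$ into sets $Z_i(k)$, with each $Z_i$ constructible.

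We show by noetherian induction that $Z(k)$ meets only finitely many $Z_i(k)$, for every closed subvariety $Z\subset\mathbb A^{mp^N}$. We may assume that $Z$ is integral and that $Z(k)$ is Zariski dense. The smooth $k$-points of $Z$ then form a non-empty $k$-analytic manifold, in which every proper closed subvariety is nowhere dense. By Baire's theorem some $Z_i\cap Z$ is dense in $Z$, so it contains a dense open subset. The induction hypothesis applies to the complement of this subset.
\end{proof}

\begin{theorem}\label{theorem:schemes}
Let $G$ be any algebraic $k$-group. Then $\HH^1(k,G)$ is finite if and only if it is countable and, for every pure inner form $G'$ of $G$, the group $(G'^\natural)^0$ is unirational and $\pi_0(G'^\natural)$ has no non-trivial $k$-subgroup of $p$-power order.
\end{theorem}
\begin{proof}
The conditions are necessary by \eqref{eq:class} and Theorem~\ref{theorem:main}. Assume that they hold. The largest anti-affine subgroup of $G$ is smooth and connected, with affine quotient \cite[Theorem 1]{Br}. It lies in the affine group $(G^\natural)^0$, so it is trivial and $G$ is affine. By Lemma~\ref{lemma:countable} there are finitely many $k_s$-classes. Each pure inner form of $G'^\natural$ is the largest smooth subgroup of a pure inner form of $G$. So each $k_s$-class is finite, by \eqref{eq:class} and Theorem~\ref{theorem:main}.
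\end{proof}

We now describe countability when $G^0$ is nilpotent, that is, has a finite central series of subgroup schemes. Put $k'=k^{1/p}$.

\begin{definition}
A $k$-group is \emph{elementary} if it is a Weil restriction $R(I)=\mathrm R_{k'/k}(I)$, where $I$ is a simple commutative infinitesimal $k'$-group.
\end{definition}

Such an $I$ is either $\alpha_p$ or a simple form of some $\mu_p^r$. For example, $R(\alpha_p)$ is the subgroup $\sum_{i=0}^{p-1}t^ix_i^p=0$ of $\G_a^p$, which plays a basic role in \cite{Ro2}.

\begin{lemma}\label{lemma:elementary}\mbox{ }
\begin{enumerate}
\item[(a)] An elementary group $R$ is connected of positive dimension, and $R(k_s)=\HH^1(k_s,R)=0$.
\item[(b)] A non-trivial homomorphism between elementary groups is an isomorphism.
\item[(c)] A nilpotent affine algebraic $k$-group $G$ which is not smooth has a non-trivial homomorphism to an elementary group.
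\end{enumerate}
\end{lemma}
\begin{proof}
(a), (b) Over $k_s$, the group $R(I)$ becomes $R(\alpha_p)$ or $R(\mu_p)^r$. The groups $R(\alpha_p)$ and $R(\mu_p)$ are the kernels of the surjections $\mathrm R_{k'/k}\G_a\to\G_a$ and $\mathrm R_{k'/k}\G_m\to\G_m$ given by $x\mapsto x^p$. These are bijective on $k_s$-points and have smooth source, whence the vanishing.

For a $k'$-algebra $A$ we have $A\otimes_kk'=A[\epsilon]$ with $\epsilon^p=0$, and
\[\alpha_p(A[\epsilon])=\alpha_p(A)\oplus\epsilon A[\epsilon],\qquad \mu_p(A[\epsilon])=\mu_p(A)\times(1+\epsilon A[\epsilon]).\]
So the canonical map $R(I)_{k'}\to I$ is surjective, with smooth connected kernel of positive dimension. This completes (a). It also shows that every homomorphism from $R(I)_{k'}$ to an infinitesimal group $I'$ factors through $I$. By adjunction, every homomorphism $R(I)\to R(I')$ comes from a homomorphism $I\to I'$, and (b) follows by simplicity.

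(c) Since $G$ is not smooth, the image $M$ of the Frobenius map $G\to G^{(p)}$ is a proper subgroup scheme with the same underlying space as $G^{(p)}$. Let $G^{(p)}=Z_0\supset\cdots\supset Z_n=1$ be a central series, and let $i$ be maximal with $MZ_i=G^{(p)}$. Then $MZ_{i+1}$ is a proper normal subgroup with commutative infinitesimal quotient. The isomorphism $k'\to k$, $x\mapsto x^p$, identifies $G_{k'}$ with $G^{(p)}$. So $G_{k'}$ has a simple commutative infinitesimal quotient $I$, and adjunction gives the required map $G\to R(I)$.
\end{proof}

\begin{theorem}\label{theorem:nilpotent}
Let $G$ be an affine algebraic $k$-group with $G^0$ nilpotent. The following are equivalent.
\begin{enumerate}
\item[(a)] $\HH^1(k,G)$ is countable.
\item[(b)] There is a series $G^0=G_0\triangleright G_1\triangleright\cdots\triangleright G_m$ with $G_m$ smooth and all $G_i/G_{i+1}$ elementary.
\item[(c)] $\HH^1(k_s,G)=1$.
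\item[(d)] The map $\HH^1(k,G^\natural)\to\HH^1(k,G)$ is bijective.
\end{enumerate}
Consequently, $\HH^1(k,G)$ is finite if and only if \textup{(b)} holds and $G^\natural$ satisfies the conditions of Theorem~\ref{theorem:main}.
\end{theorem}
\begin{proof}
Lemma~\ref{lemma:elementary}(a) gives (b)$\Rightarrow$(c), then \eqref{eq:class} gives (c)$\Rightarrow$(d), and Lemma~\ref{lemma:countable} gives (d)$\Rightarrow$(a).

If (a) holds, then $\HH^1(k,G^0)$ is countable. By induction on the dimension, it suffices to prove the following. Let $G$ be nilpotent, affine and not smooth, with countable $\HH^1$. Then $G$ has an elementary quotient whose kernel has countable $\HH^1$.

Let $\varphi:G\to R$ be a non-trivial homomorphism to an elementary group, and put $Y=R/\varphi(G)$. We show that $Y=0$, by an openness argument of the kind used in \cite{Ce}. Embed $G$ in $\GL_n$, and consider
\[\pi:Z=(\GL_n\times R)/G\to Y.\]
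After the base change $R\to Y$, this map becomes the projection $R\times(\GL_n/\ker\varphi)\to R$. So $\pi$ is smooth, and $\pi(Z(k))$ contains a neighbourhood of $0$ in the manifold $Y^\natural(k)$. A point $z\in Z(k)$ defines a $G$-torsor, whose image in $\HH^1(k,\varphi(G))$ is the coboundary of $\pi(z)$. The coboundary map $Y(k)\to\HH^1(k,\varphi(G))$ is injective, as $R(k)=0$. Hence $\pi(Z(k))$ is countable, and $Y^\natural$ is finite \'etale.

The group $Y/Y^\natural$ has no non-zero $k_s$-point. If it were non-trivial, it would not be smooth, so it would map non-trivially to an elementary group $R'$. The composite $R\to R'$ would be an isomorphism by Lemma~\ref{lemma:elementary}(b), although it kills $\varphi(G)\neq0$. Therefore $Y=Y^\natural$ is \'etale. It is also connected, so $Y=0$.

Thus $\varphi$ is surjective. An $R$-torsor has at most one $k$-point, so $\HH^1(k,\ker\varphi)\to\HH^1(k,G)$ is injective, and $\HH^1(k,\ker\varphi)$ is countable.
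\end{proof}

\section{Some examples and a question}
\subsection{Finite groups of order divisible by $p$}
The condition on components in Theorem~\ref{theorem:main} cannot be replaced by any condition on $G_{k_s}$.

\begin{proposition}\label{prop:example}
Over every local field $k$ of characteristic $p$ there is a finite \'etale group $F$ of order divisible by $p$ such that $\HH^1(k,F)$ is finite. It can be chosen to be an inner form of a group with infinite $\HH^1$.
\end{proposition}
\begin{proof}
Let $\ell\neq p$ be a prime and $C=\Z/p\Z$. Let $M$ be the augmentation ideal of $\F_\ell[C]$, with trivial Galois action, and $M'=\Hom(M,\mu_\ell)$. Then $C$ has no non-zero fixed vector in $M\times M'$. Let $N$ be the Heisenberg group $\mu_\ell\times M\times M'$, with the law
\[(\zeta_1,m_1,f_1)(\zeta_2,m_2,f_2)=(\zeta_1\zeta_2f_1(m_2),\,m_1+m_2,\,f_1+f_2).\]
Put $F_0=N\rtimes C$ and $\bar F=F_0/\mu_\ell=(M\times M')\rtimes C$. The set $\HH^1(k,F_0)$ is infinite, because $C\subset F_0$.

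The subgroup $\mu_\ell$ is central in $F_0$, so there is a coboundary map $\delta:\HH^1(k,\bar F)\to\HH^2(k,\mu_\ell)$. On classes coming from $\HH^1(k,M)\times\HH^1(k,M')$ it is the cup product. We have $\HH^1(k,M)\neq0$, so Tate duality gives a cocycle $z$ with values in $M\times M'$ and $\delta(z)\neq0$. Let $F={}_zF_0$, where $\bar F$ acts on $F_0$ by conjugation.

For $a\in Z^1(k,F)$ we have ${}_aF={}_bF_0$, where $b=\bar az\in Z^1(k,\bar F)$ satisfies $\delta(b)=\delta(z)\neq0$. Suppose that ${}_bF_0$ has a non-trivial $k$-subgroup of $p$-power order. Over $k_s$ it is conjugate to $C$. After replacing $b$ by a cohomologous cocycle, we may therefore assume that the values of $b$ normalize $C$. But $C$ is its own normalizer in $\bar F$, so $b$ lifts to a cocycle in $C\subset F_0$. This contradicts $\delta(b)\neq0$. By Theorem~\ref{theorem:main}, $\HH^1(k,F)$ is finite.
\end{proof}

\subsection{Orbits of linear representations}
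Let $H$ be a linear $k$-group with $\HH^1(k,H)=1$, for instance a product of general linear groups or a split solvable group. Let $V$ be any finite-dimensional representation of $H$, regarded as a vector group.

\begin{proposition}
There is an affine algebraic $k$-group $G$ with $G^\natural=H$ and $\HH^1(k,G)\simeq H(k)\backslash V(k)$.
\end{proposition}
\begin{proof}
Write $v\mapsto v^{(p)}$ for the Frobenius map $V\to V^{(p)}$. For $K=k$ or $k_s$, every element of $V^{(p)}(K)$ is uniquely of the form $\sum_{i=0}^{p-1}t^iv_i^{(p)}$ with $v_i\in V(K)$. Let $A$ be the kernel of the $H$-equivariant surjection
\[V^{p-1}\to V^{(p)},\qquad (v_0,\ldots,v_{p-2})\mapsto\sum_{i=0}^{p-2}t^iv_i^{(p)},\]
and put $G=A\rtimes H$. Then $A(k_s)=0$, so $G^\natural=H$. The group $V^{p-1}\rtimes H$ has trivial $\HH^1$, and its quotient by $G$ is $V^{(p)}$. So $\HH^1(k,G)$ is the set of orbits of $(V^{p-1}\rtimes H)(k)$ on $V^{(p)}(k)$. The component $v_{p-1}$ identifies this set with $H(k)\backslash V(k)$.
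\end{proof}

Taking for $V$ the standard representation of $\G_m$, we get a solvable group with exactly two torsors, only one of which comes from $G^\natural$. So ``nilpotent'' cannot be weakened to ``solvable'' in Theorem~\ref{theorem:nilpotent}. More generally, any finiteness criterion for all group schemes must decide which representations have finitely many rational orbits.

For smooth groups, Theorem~\ref{theorem:main} and Proposition~\ref{prop:example} suggest a problem about finite groups.

\begin{question}
Which finite groups of order divisible by $p$ have a form with finite $\HH^1$ over some local field of characteristic $p$?
\end{question}

\end{document}
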